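\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\bfi{\mathbf{i}}
\def\bfv{\mathbf{v}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Matchings in regular hypergraphs beyond the square root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge 3$ and $c>0$, and let $n$ be large. We show that every regular $k$-uniform hypergraph on $n$ vertices with density at least $c$ has a matching that misses at most $3k^2/c$ vertices. The best previous bound known to us is $n^{1/2+o(1)}$. For an arbitrary $D$-regular $k$-uniform hypergraph with maximum $j$-degrees $\Delta_j$, we find a matching that misses a proportion
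\[
O_k\Big(\frac{\Delta_2}{D}\log\frac{3D}{\Delta_2}+\max_{3\le j\le k}\Big(\frac{\Delta_j}{D}\Big)^{1/(j-1)}\Big)
\]
of the vertices. This removes the bottleneck $\sqrt{\Delta_2/D}$ from a recent theorem of Gould and Kelly, and the logarithmic factors from theorems of Alon, Kim, and Spencer and of Vu. Examples show that the order $1/c$ is optimal and that a term of order $\Delta_2/D$ is necessary.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-uniform hypergraph}, or \emph{$k$-graph}, $H$ is a family $E(H)$ of $k$-subsets, called edges, of a finite vertex set $V(H)$. A \emph{matching} is a set of pairwise disjoint edges. We write $\nu(H)$ for the largest size of a matching in $H$, and
\[
u(H):=|V(H)|-k\nu(H)
\]
for the number of vertices missed by a largest matching. The \emph{degree} of a set of vertices is the number of edges that contain it, and $\Delta_j=\Delta_j(H)$ is the largest degree of a $j$-set. We call $H$ \emph{$D$-regular} if every vertex has degree $D$, and \emph{linear} if $\Delta_2\le 1$.

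By Vizing's theorem, a $D$-regular graph on $n$ vertices satisfies $u\le n/(D+1)$, and disjoint cliques of odd order attain this bound. We study the same problem for $k\ge 3$: how large can $u(H)$ be when $H$ is a regular $k$-graph?

\subsection{Nearly perfect matchings}
The theorem of Frankl and R\"odl~\cite{FR} and Pippenger (see~\cite{PS}) gives $u(H)=o(n)$ for every $D$-regular $n$-vertex $k$-graph with $\Delta_2=o(D)$, and Kahn~\cite{Kahn} extended it to fractional matchings. Much work has gone into the error term. For linear $H$, Alon, Kim, and Spencer~\cite{AKS} proved $u(H)=O(nD^{-1/(k-1)})$ when $k\ge 4$ and $u(H)=O(nD^{-1/2}\log^{3/2}D)$ when $k=3$. Following Kostochka and R\"odl~\cite{KR}, Vu~\cite{Vu} proved $u(H)\le n(\Delta_2/D)^{1/(k-1)}\log^{O(1)}D$ in general, and he showed that information on $\Delta_3,\dots,\Delta_k$ can improve this. For $k\ge 4$, Kang, K\"uhn, Methuku, and Osthus~\cite{KKMO} raised the exponent $1/(k-1)$ by a small constant under mild assumptions.

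Recently Gould and Kelly~\cite{GK} made use of the whole sequence $\Delta_2,\dots,\Delta_k$. For every $\gamma>0$ they obtained $u(H)\le nB^{-1+\gamma}\log^{O(1)}D$, where
\begin{equation}\label{eq:GK}
B=\min\Big\{\sqrt{D/\Delta_2},\ \min_{4\le j\le k}(D/\Delta_j)^{1/(j-1)}\Big\}.
\end{equation}
They regard this as the limit of the nibble method used on its own. All these bounds are at least of order $n\sqrt{\Delta_2/D}$, which reflects the fluctuation of the degrees in a random subset of the vertices. Since $D\le n\Delta_2$, none of them goes below $\sqrt n$, however dense $H$ is. The natural lower bounds come from divisibility barriers, and they can be much smaller.

\begin{construction}[Disjoint Cliques]\label{con:clique}
Let $b>k$ with $k\nmid b$, and let $H$ consist of $n/b$ disjoint complete $k$-graphs on $b$ vertices.
\end{construction}

Here $u(H)\ge n/b$, and $(\Delta_j/D)^{1/(j-1)}=\Theta_k(1/b)$ for all $2\le j\le k$.

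\begin{construction}[Parity Barrier]\label{con:parity}
Let $m\ge 2$ be even and let $s\ge 3$ be odd. Take disjoint sets $U_1,\dots,U_m$ of size $s$ and $W$ of size $(k-2)ms/2$. The edges of $H$ are the sets formed by two vertices of the same $U_i$ and $k-2$ vertices of $W$.
\end{construction}

By symmetry and double counting, all vertices have degree $D=2|E(H)|/(ms)=(s-1)\binom{|W|}{k-2}$. Every matching misses a vertex of each $U_i$, so $u(H)\ge m$. Both $n^{k-1}/D$ and $n\Delta_2/D$ are $\Theta_k(m)$. Thus a regular $k$-graph of density $c$ can have $u(H)=\Omega_k(1/c)$, whereas~\eqref{eq:GK} gives an upper bound of roughly $\sqrt{n/c}$.

\subsection{Matchings that miss fewer vertices}
A bounded number of uncovered vertices is known in several related settings. K\"uhn and Osthus~\cite{KO} asked whether every dense regular graph can be tiled by a fixed bipartite graph up to a constant number of vertices, and Letzter, Methuku, and Sudakov~\cite{LMS} proved that it can. Montgomery~\cite{Mont} showed that $u(H)\le 4$ for large Steiner triple systems. Chang, Ge, Han, and Wang~\cite{CGHW} proved $u(H)\le 2k-d-1$ when the minimum $d$-degree is above the threshold for perfect fractional matchings. For $d=1$ this requires density greater than $1/2$.

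Our first result solves the problem for regular $k$-graphs of any fixed positive density. By Construction~\ref{con:parity}, it is sharp up to a factor depending only on $k$.

\begin{theorem}\label{thm:dense}
For all $k\ge 3$ and $0<c\le 1$ there is an $n_0$ with the following property. If $H$ is a $D$-regular $k$-graph on $n\ge n_0$ vertices and $D\ge c\binom{n-1}{k-1}$, then $u(H)\le 3k^2/c$.
\end{theorem}

Our second result has no density assumption. A \emph{fractional matching} $w$ in $H$ gives each edge $e$ a weight $w_e\ge 0$, with total weight at most $1$ at every vertex. Put $|w|=\sum_e w_e$ and $w(S)=\sum_{e\supseteq S}w_e$. Sums over vertex sets $S$ always omit the sets with $w(S)=0$, and logarithms are natural.

\begin{theorem}\label{thm:frac}
For every $k\ge 3$ there is a constant $C_k$ such that every fractional matching $w$ in every $k$-graph $H$ satisfies
\[
\nu(H)\ge |w|-C_k\Bigg(\sum_{|S|=2}w(S)^2\log\frac{3}{w(S)}+\sum_{j=3}^k\sum_{|S|=j}w(S)^{j/(j-1)}\Bigg).
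\]
\end{theorem}

\begin{corollary}\label{cor:reg}
Let $k\ge 3$, $D>0$ and $0\le\eps<1$. If all vertex degrees of an $n$-vertex $k$-graph $H$ lie in $[(1-\eps)D,D]$, then
\[
\frac{u(H)}{n}\le \eps+O_k\Big(\frac{\Delta_2}{D}\log\frac{3D}{\Delta_2}+\max_{3\le j\le k}\Big(\frac{\Delta_j}{D}\Big)^{1/(j-1)}\Big).
\]
In particular, $u(H)\le\eps n+O_k\big(\frac{n^{k-1}}{D}\log n\big)$.
\end{corollary}

\begin{proof}
Give every edge the weight $1/D$. Then $|w|\ge(1-\eps)n/k$, every $j$-set has $w(S)\le\Delta_j/D\le 1$, and $\sum_{|S|=j}w(S)\le\binom kj n/k$. As $x\log(3/x)$ increases on $(0,1]$, Theorem~\ref{thm:frac} gives the first bound. The second follows from $\Delta_j\le n^{k-j}$, $D\le n\Delta_2$ and $n^{k-1}/D\ge 1$.
\end{proof}

Thus $\sqrt{D/\Delta_2}$ in~\eqref{eq:GK} may be replaced by $\min\{D/\Delta_2,\sqrt{D/\Delta_3}\}$, and the loss $B^\gamma\log^{O(1)}D$ by a single logarithm. By Constructions~\ref{con:clique} and~\ref{con:parity}, the corollary is sharp up to this logarithm, both in terms of $\max_{j\ge2}(\Delta_j/D)^{1/(j-1)}$ and in terms of the density. It also gives $u(H)=O_k(n(\Delta_2/D)^{1/(k-1)})$ for all regular $k$-graphs, with no logarithm. In particular $u(H)=O(n/\sqrt D)$ for linear $D$-regular $3$-graphs.

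\medskip
\noindent\textbf{Remark.} We do not know whether the logarithm in Theorem~\ref{thm:frac} is needed. Nor do we claim that Corollary~\ref{cor:reg} is sharp for each individual sequence $\Delta_2,\dots,\Delta_k$. The results of~\cite{KKMO} remain stronger for the linear $k$-graphs to which they apply, as does that of~\cite{Mont} for Steiner triple systems.
\medskip

Theorem~\ref{thm:dense} uses the main idea of Chang, Ge, Han, and Wang~\cite{CGHW}, which builds on the lattice-based absorbing method of Han~\cite{Han,HanNear} and the edge-lattices of Keevash and Mycroft~\cite{KM}. One does not exclude divisibility barriers. Instead one splits the vertices into a few reachability classes, absorbs whatever lies in the edge-lattice, and gives up a bounded number of vertices in order to enter that lattice. In~\cite{CGHW} the degree condition has room to spare, so any small matching can be removed without harm. Regularity leaves no such room. We therefore use a linear program to prescribe how many edges of each rare type to take, and we build the absorbers of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} from uniformly random edges.

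In Theorem~\ref{thm:frac}, the sum $\sum_{|S|=2}w(S)^2$ takes over the role of the number of classes. We remove one edge at a time and restore the vertex degrees by least squares. This sum bounds the average cost of doing so, whatever barriers are present. Reweighting edges to improve regularity goes back to work on designs (see~\cite{GKLO}), and Kwan, Safavi, and Wang~\cite{KSW} guided a greedy process by an optimal fractional matching.

\medskip
\noindent\textbf{Organization.} From now on $k\ge 3$ is fixed. In Section~\ref{sec:main} we state three lemmas and deduce both theorems. The two new lemmas are proved in Sections~\ref{sec:step} and~\ref{sec:abs}.

\section{Proofs of Theorems~\ref{thm:dense} and~\ref{thm:frac}}\label{sec:main}

Put $\eta=1/k^2$, $a_j=j/(j-1)$, $A_2=10k^2$, and $A_j=12k^4A_{j-1}$ for $3\le j\le k$. Define functions on $[0,2]$, vanishing at $0$, by
\[
\phi_2(x)=A_2x^2(3-\log x)\qquad\text{and}\qquad \phi_j(x)=A_jx^{a_j}(3-x^\eta)\quad(3\le j\le k).
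\]
For nonnegative edge weights $w$ with $w(S)\le 2$ whenever $|S|\ge2$, let
\[
F(w)=|w|-\sum_{2\le |S|\le k}\phi_{|S|}(w(S)).
\]

\begin{lemma}\label{lem:step}
Suppose that $w$ maximizes $F$ among the fractional matchings of a $k$-graph $H$, and that $w\ne0$. Then there are an edge $e$ and a fractional matching $w'$ of $H[V(H)\setminus e]$ with $F(w')\ge F(w)-1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
We show by induction on $|V(H)|$ that $\nu(H)\ge F(w)$ for all fractional matchings $w$. By compactness we may assume that $w$ maximizes $F$. The claim is trivial if $w=0$. Otherwise, Lemma~\ref{lem:step} and induction give $\nu(H)\ge 1+F(w')\ge F(w)$. The theorem follows with $C_k=3A_k$.
\end{proof}

For Theorem~\ref{thm:dense} we need the language of lattice-based absorption. As usual, $x\ll y$ means that $x>0$ is sufficiently small in terms of $y$. Let $H$ be an $n$-vertex $k$-graph. The \emph{link} of a vertex $v$ is the family of $(k-1)$-sets that form an edge with $v$. A \emph{witness} for two vertices $u,v$ is a set $Y$ avoiding them such that $H[Y\cup\{u\}]$ and $H[Y\cup\{v\}]$ both have perfect matchings. The vertices are \emph{$(\beta,t)$-reachable} if they have at least $\beta n^{tk-1}$ witnesses of size $tk-1$. A set is \emph{$(\beta,t)$-closed} if all its pairs are $(\beta,t)$-reachable.

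For a partition $\cP=\{V_1,\dots,V_r\}$ of $V(H)$, the \emph{index vector} of a set $S$ is $\bfi_\cP(S)=(|S\cap V_i|)_{i\le r}$. A vector is \emph{$\mu$-robust} if it is the index vector of at least $\mu n^k$ edges. The $\mu$-robust vectors generate a subgroup $L^\mu_\cP(H)$ of $\mathbb Z^r$. We use the following partition lemma of Han and Treglown, in the special case of matchings.

\begin{lemma}[\cite{HT}]\label{lem:part}
Let $R\ge 2$ be an integer and suppose $1/n\ll\beta\ll\alpha\ll\delta,1/R,1/k$. Let $H$ be an $n$-vertex $k$-graph in which every vertex is $(\alpha,1)$-reachable to at least $\delta n$ vertices, and any $R+1$ vertices include two that are $(\alpha,1)$-reachable. Then $V(H)$ has a partition into at most $R$ sets, each of which is $(\beta,2^{R-1})$-closed.
\end{lemma}

Our absorbing lemma says that in a nearly regular $k$-graph with no rare index vectors, the lattice is the only obstruction to a perfect matching.

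\begin{lemma}\label{lem:abs}
Suppose $1/n\ll\zeta\ll\mu\ll\beta,1/t,1/r,1/k$. Let $G$ be an $n$-vertex $k$-graph with all vertex degrees in $[(1-\zeta)D,D]$, for some $D>0$. Let $\cP$ be a partition of $V(G)$ into at most $r$ sets that are $(\beta,t)$-closed, and assume that the index vector of every edge is $\mu$-robust. If $\bfi_\cP(V(G))\in L^\mu_\cP(G)$, then $G$ has a perfect matching.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Put $V=V(H)$, $R=\lfloor 1/c\rfloor+1\le 2/c$ and $t=2^{R-1}$. We shall choose constants with
\[
1/n\ll\eps\ll\xi\ll\mu\ll\beta\ll\alpha\ll\delta\ll c,1/k.
\]
They depend on $H$, but they come from finite lists that depend only on $c$ and $k$.

\medskip
\emph{Step 1. The partition.}
Let $p=\lceil 5/c\rceil$. Fix $\delta_{p+1}\ll\dots\ll\delta_1\ll c,1/k$, with each gap wide enough to hold all the constants chosen below. Since $\binom n{k-1}\le pD/4$, there is an $i\le p$ such that at most $D/4$ of the $(k-1)$-sets have degree in $[\delta_{i+1}n,\delta_in)$. Set $\delta=\delta_i$ and $\eps=\delta_{i+1}$. Let $X$ be the set of vertices whose link has at least $D/4$ members of degree less than $\eps n$. Double counting gives $|X|D/4\le\eps n\binom n{k-1}$, so $|X|\le p\eps n$.

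The link of a vertex $v\notin X$ has at least $D/2$ members of degree at least $\delta n$. Its intersections with the other links therefore have total size at least $(\delta n-1)D/2$, and at least $\delta n/5$ of them have size at least $\delta D/4$. Also, since $(R+1)c>1+c$, inclusion--exclusion shows that any $R+1$ links include two with at least $2\alpha n^{k-1}$ common members. Only $p\eps n^{k-1}$ of the $(k-1)$-sets can meet $X$. Hence Lemma~\ref{lem:part} applies to $H-X$, with $\delta/6$ in place of $\delta$. We obtain a partition $V_1',\dots,V_r'$ of $V\setminus X$ into $r\le R$ sets that are $(\beta,t)$-closed in $H-X$.

The edges of $H-X$ have at most $R^k$ different index vectors. Take a rapidly decreasing list of $R^k+2$ constants between $\beta$ and $\eps$. By the pigeonhole principle it has consecutive members $\xi\ll2\mu$ such that each index vector belongs to at least $2\mu n^k$ edges of $H-X$ or to at most $\xi n^k$ of them. Call the vector, and its edges, \emph{heavy} or \emph{light} accordingly. Let $V_0$ consist of $X$ and all vertices in more than $\sqrt\xi\,n^{k-1}$ light edges, and put $V_i=V_i'\setminus V_0$. Then
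\[
|V_0|\le p\eps n+kR^k\sqrt\xi\,n\le\xi^{1/3}n .
\]

Say that $\mathbf a\in\mathbb Z^r$ is \emph{available} at $v\in V_0$ if at least $\mu n^{k-1}$ members of the link of $v$ avoid $V_0$ and have index vector $\mathbf a$. Split $V_0$ into nonempty classes $W_1,\dots,W_s$ according to the set of available vectors, so that $s\le 2^{R^k}$. Let $\cQ=\{V_1,\dots,V_r,W_1,\dots,W_s\}$. The \emph{type} of an edge $e$ is $\bfi_\cQ(e)$, and there are at most $q:=(R+2^{R^k})^k$ types. A type is
\begin{itemize}
\item \emph{central} if its edges avoid $V_0$ and are heavy;
\item \emph{good for $W_j$} if its edges consist of one vertex of $W_j$ and $k-1$ vertices outside $V_0$ whose index vector is available on $W_j$;
\item \emph{bad} otherwise.
\end{itemize}
Every vertex, inside or outside $V_0$, lies in at most
\begin{equation}\label{eq:bad}
(R^k\mu+2\xi^{1/3})n^{k-1}\le\sqrt\mu\,D
\end{equation}
edges of bad type.

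\medskip
\emph{Step 2. The number of edges of each type.}
Let $x_\bfv D$ be the number of edges of type $\bfv$. As $H$ is regular, $\sum_\bfv x_\bfv\bfv=\bfi_\cQ(V)$ and $\sum_\bfv x_\bfv=n/k$. Discard the bad types with $x_\bfv<1/q$. The other bad types satisfy $\lceil x_\bfv\rceil\le 2qx_\bfv$. Over the remaining types, maximize $\sum_\bfv y_\bfv$ subject to
\begin{equation}\label{eq:LP}
\sum_\bfv y_\bfv\bfv\le\bfi_\cQ(V)\qquad\text{(coordinatewise)},
\end{equation}
with the bounds $y_\bfv\ge0$ for all $\bfv$ and $y_\bfv\le\lceil x_\bfv\rceil$ for bad $\bfv$. The restriction of $x$ is feasible, so the optimum is at least $n/k-1$. Let $y$ be an optimal vertex of this polytope.

We count its fractional coordinates in the manner of Beck and Fiala~\cite{BF}. Call a variable \emph{free} if it is not at one of its bounds. The other variables are integers. Suppose that~\eqref{eq:LP} is tight at exactly $s'$ of the classes $W_j$. As $y$ is a vertex, at most $r+s'$ variables are free. By~\eqref{eq:bad}, the bad types contribute at most $2q\sqrt\mu\,|W_j|<|W_j|$ to the constraint of $W_j$. So each tight $W_j$ has a good type whose variable is positive, and hence free. Mark one such variable for each tight $W_j$. At most $r$ free variables are unmarked.

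A marked variable has coefficient $1$ in the constraint of its class $W_j$, and no other marked variable occurs in that constraint. It is therefore an integer unless an unmarked free variable occurs there. Each variable occurs in at most $k$ of the constraints~\eqref{eq:LP}. Thus at most $(k+1)r$ variables are fractional. The integers $m_\bfv=\lfloor y_\bfv\rfloor$ satisfy~\eqref{eq:LP} and
\begin{equation}\label{eq:loss}
n-k\sum_\bfv m_\bfv\le k+k(k+1)r\le 3k^2/c .
\end{equation}
It remains to find a matching of size $\sum_\bfv m_\bfv$.

\medskip
\emph{Step 3. The matching.}
Treat the bad types in increasing order of $x_\bfv$, and greedily choose $m_\bfv$ disjoint edges of each. While we treat $\bfv$, at most $2kq^2x_\bfv$ vertices have been used. By~\eqref{eq:bad} they meet at most $2kq^2\sqrt\mu\,x_\bfv D<x_\bfv D$ edges of type $\bfv$, so the next edge can be chosen. Every edge of bad type is light or meets $V_0$. Hence we choose at most $2q(|V_0|+R^k\xi n^k/D)\le 4q\xi^{1/3}n$ edges in this way.

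Next choose $m_\bfv$ edges of each good type, again greedily. There are at most $|V_0|$ of them in total. By~\eqref{eq:LP} the class $W_j$ in question always has an unused vertex. This vertex lies in at least $\mu n^{k-1}$ edges of the required type, and one of them avoids all used vertices since $\xi\ll\mu$. Let $M$ be the matching chosen so far.

By~\eqref{eq:LP} there is a set $U\subseteq V\setminus(V_0\cup V(M))$ with $\bfi_\cQ(U)=\sum_{\bfv\text{ central}}m_\bfv\bfv$. By~\eqref{eq:loss}, at most $3k^2/c$ vertices lie outside $U\cup V(M)$, and so $|V\setminus U|\le\xi^{1/4}n$. Let $G$ be the $k$-graph on $U$ formed by the heavy edges inside $U$, and let $\cP=\{V_1\cap U,\dots,V_r\cap U\}$.

Each vertex of $U$ lies in at most $2\xi^{1/4}n^{k-1}$ edges of $H$ that are not in $G$. It follows that the degrees of $G$ lie in $[(1-\xi^{1/5})D,D]$, and that every heavy vector is $\mu$-robust in $G$. In particular $\bfi_\cP(U)\in L^\mu_\cP(G)$. It also follows that, for any $u,v\in U$, only $O(\xi^{1/4})n^{tk-1}$ of their witnesses of size $tk-1$ in $H-X$ fail to be witnesses in $G$. So the parts of $\cP$ are $(\beta/2,t)$-closed in $G$. Lemma~\ref{lem:abs} gives a perfect matching of $G$, and its union with $M$ misses at most $3k^2/c$ vertices.
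\end{proof}

\section{Proof of Lemma~\ref{lem:step}}\label{sec:step}

The exponents $a_j$ are chosen for the following reason. If a proportion $p$ of the vertices is kept and the weights are rescaled, then a $j$-set survives with probability $p^j$ and its weight grows by a factor of about $p^{1-j}$. So $\sum_{|S|=j}w(S)^{a_j}$ is unchanged to first order. The last factor of $\phi_j$ produces a small gain, which pays for the errors.

\subsection{Notation and preliminaries}
For $0<x\le1$ and $0\le y\le 2x$, define
\[
\psi_j(x)=j\phi_j(x)-(j-1)x\phi_j'(x),\qquad B_j(y,x)=\phi_j(y)-\phi_j(x)-\phi_j'(x)(y-x).
\]

\begin{proposition}\label{prop:phi}
Let $2\le j\le k$, $0<x\le 1$ and $0\le y\le 2x$.
\begin{enumerate}[\rm(i)]
\item On $[0,2]$, the function $\phi_j$ is continuously differentiable, increasing and convex, and $\phi_j(z)/z^2$ decreases for $0<z\le2$.
\item $0\le B_j(y,x)\le 4\phi_j(x)(y-x)^2/x^2$.
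\item $\psi_2(x)=10k^2x^2$, and $\psi_j(x)\ge 8k^2\phi_{j-1}(x)$ if $j\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly $\phi_j'(0)=0$ and $\phi_j(z)/z^2$ decreases. We have $\phi_2''(z)=A_2(3-2\log z)$. For $j\ge 3$ and $a=a_j$,
\[
\phi_j''(z)=A_jz^{a-2}\big(3a(a-1)-(a+\eta)(a-1+\eta)z^\eta\big),
\]
where $a\le 3/2$, $\eta\le(a-1)/4$ and $z^\eta\le 5/4$. In both cases $0\le\phi_j''(z)\le2\phi_j(z)/z^2$ on $(0,2]$. This gives (i) and $B_j\ge0$.

For $z\ge x/2$ we get $\phi_j''(z)\le 8\phi_j(x/2)/x^2\le4\phi_j(x)/x^2$, so Taylor's theorem proves (ii) when $y\ge x/2$. If $y<x/2$, then $B_j(y,x)\le B_j(0,x)=x\phi_j'(x)-\phi_j(x)\le\phi_j(x)$ by (i), and (ii) follows again.

The formula for $\psi_2$ is a direct calculation. For $j\ge3$ we find $\psi_j(x)=A_j(j-1)\eta x^{a_j+\eta}\ge 24k^2A_{j-1}x^{a_j+\eta}$. It remains to check that $\phi_{j-1}(x)\le3A_{j-1}x^{a_j+\eta}$. For $j\ge4$ this holds as $a_{j-1}-a_j>\eta$. For $j=3$ it follows from $3-\log x\le3x^{-1/3}$ and $5/3>a_3+\eta$.
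\end{proof}

Let $w$ be a fractional matching of $H$, and let $E$ be its support. For each vertex $v$ whose total weight is less than $1$, add the singleton $\{v\}$ and give it the missing weight. Let $E^+$ consist of $E$ and these singletons. Then
\begin{equation}\label{eq:one}
\sum_{f\in E^+,\,f\ni v}w_f=1\qquad\text{for all }v\in V(H).
\end{equation}
Singletons are not counted in $|w|$ or in $F$. Throughout this section $S$ denotes a set with $2\le|S|\le k$, and we put
\[
T=2\sum_{|S|=2}w(S)^2 .
\]

\subsection{Proof of Lemma~\ref{lem:step}}
The next proposition tells us how to adjust the weights when an edge is removed. It is proved in Section~\ref{sec:ls}.

\begin{proposition}\label{prop:ls}
There is a symmetric function $g\colon E^+\times E^+\to\mathbb R$ such that, with all sums taken over $E^+$ and with $\rho_e=\sum_fw_fg(e,f)^2$, the following hold.
\begin{enumerate}[\rm(a)]
\item For all $e\in E^+$ and $v\in V(H)$, the sum $\sum_{f\ni v}w_f\big(1+g(e,f)-|e\cap f|\big)$ is $0$ if $v\in e$, and is $1$ otherwise.
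\item $\sum_ew_e\rho_e\le T$.
\item $\sum_{e,f}w_ew_f\,|e\cap f|\,|g(e,f)|\le(2k+1)T$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Since $w$ maximizes a continuously differentiable function under linear constraints, it has Lagrange multipliers $\lambda_v\ge0$. Writing $\lambda(f)=\sum_{v\in f}\lambda_v$, we have $\lambda(f)=0$ for the singletons $f\in E^+$, and
\begin{equation}\label{eq:KKT}
\lambda(f)=\frac{\partial F}{\partial w_f}(w)=1-\sum_{S\subseteq f}\phi_{|S|}'(w(S))\qquad\text{for }f\in E.
\end{equation}
In particular $0\le\lambda(f)\le1$. Convexity gives $\phi_j(x)/x\le\phi_j'(x)$, so
\begin{equation}\label{eq:small}
\sum_{S\subseteq f}\frac{\phi_{|S|}(w(S))}{w(S)}\le1\qquad\text{for }f\in E.
\end{equation}

Fix $e\in E$. Let $h(e,f)$ be the point of $[-1,1]$ nearest to $g(e,f)$. For $f\in E^+$ define
\[
\ell^e_f=w_f\big(1+g(e,f)-|e\cap f|\big),\qquad
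w^e_f=\begin{cases}w_f(1+h(e,f))&\text{if }e\cap f=\emptyset,\\ 0&\text{otherwise,}\end{cases}
\]
and let $d_e=\sum_{f\in E^+}|w^e_f-\ell^e_f|$. If $e\cap f=\emptyset$, then $|w^e_f-\ell^e_f|\le w_fg(e,f)^2$. Otherwise $|w^e_f-\ell^e_f|\le w_f\big(\binom{|e\cap f|}2+|g(e,f)|\big)$. Since $\sum_{e,f}w_ew_f\binom{|e\cap f|}2=T/2$, parts (b) and (c) give
\begin{equation}\label{eq:err}
\sum_{e\in E}w_ed_e\le(2k+3)T .
\end{equation}

By (a), the amounts by which the vertex weights under $w^e$ exceed $1$ add up to at most $kd_e$. Drop the singletons, and lower the weights at the overloaded vertices, one vertex at a time. This removes edge weight at most $kd_e$ and yields a fractional matching $\tilde w^e$ of $H[V(H)\setminus e]$. As the $\phi_j$ are increasing, $F(\tilde w^e)\ge F(w^e)-kd_e$.

Note that $0\le w^e(S)\le2w(S)$. Write $b_S(e)=B_{|S|}(w^e(S),w(S))$. By~\eqref{eq:KKT} and then (a),
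\[
F(w^e)-F(w)=\sum_{f\in E^+}\lambda(f)(w^e_f-w_f)-\sum_Sb_S(e)\ge-\lambda(e)-d_e-\sum_Sb_S(e).
\]
Also $\sum_{e\in E}w_e(1-\lambda(e))=\sum_Sw(S)\phi_{|S|}'(w(S))$ by~\eqref{eq:KKT}. Together with~\eqref{eq:err}, this shows that
\[
\Gamma:=\sum_{e\in E}w_e\big(1+F(\tilde w^e)-F(w)\big)
\]
satisfies
\begin{equation}\label{eq:Gamma}
\Gamma\ge\sum_S\Big(w(S)\phi_{|S|}'(w(S))-\sum_{e\in E}w_eb_S(e)\Big)-(k+1)(2k+3)T .
\end{equation}
It suffices to prove $\Gamma\ge0$, for then some $e\in E$ and $w'=\tilde w^e$ are as required.

Fix a $j$-set $S$ and put $x=w(S)>0$. The edges $e$ that meet $S$ have total weight at most $j$, and each of them has $b_S(e)=x\phi_j'(x)-\phi_j(x)\ge0$. If $e$ avoids $S$, then
\[
|w^e(S)-x|\le\sum_{f\supseteq S}w_f|g(e,f)|+\sum_{v\in e}w(S\cup\{v\}),
\]
and the Cauchy--Schwarz inequality gives
\[
(w^e(S)-x)^2\le2x\sum_{f\supseteq S}w_fg(e,f)^2+2k\sum_{v\in e}w(S\cup\{v\})^2 .
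\]
Now use Proposition~\ref{prop:phi}(ii), the symmetry of $g$, and~\eqref{eq:one}. We obtain
\[
\sum_{e\in E,\,e\cap S=\emptyset}w_eb_S(e)\le\frac{8\phi_j(x)}x\sum_{f\supseteq S}w_f\rho_f+\frac{8k\phi_j(x)}{x^2}\sum_{v\notin S}w(S\cup\{v\})^2 .
\]
Since $w(S\cup\{v\})\le x$ and $\phi_j(z)/z^2$ decreases, the term of $S$ in~\eqref{eq:Gamma} is at least
\[
\psi_j(x)-\frac{8\phi_j(x)}x\sum_{f\supseteq S}w_f\rho_f-8k\sum_{v\notin S}\phi_j\big(w(S\cup\{v\})\big).
\]
Sum this over $S$. By~\eqref{eq:small} and (b), the middle terms cost at most $8T$ in total. The last term vanishes when $j=k$, and each set of size at most $k$ arises as $S\cup\{v\}$ in at most $k$ ways. Hence
\[
\Gamma\ge\sum_{|S|=2}\psi_2(w(S))+\sum_{|S|\ge3}\big(\psi_{|S|}-8k^2\phi_{|S|-1}\big)(w(S))-(2k^2+5k+11)T .
\]
By Proposition~\ref{prop:phi}(iii), the first sum equals $5k^2T$ and the second is nonnegative. As $3k^2\ge5k+11$ for $k\ge3$, we conclude that $\Gamma\ge0$.
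\end{proof}

\subsection{The least squares correction}\label{sec:ls}
\begin{proof}[Proof of Proposition~\ref{prop:ls}]
Let $\one_f\in\mathbb R^{V(H)}$ be the indicator vector of $f$. Let $P$ be the symmetric matrix with zero diagonal and $P_{uv}=w(\{u,v\})$ for $u\ne v$. Then $\tr P^2=T$. The row sums of $P$ are at most $k-1$, so $\tr P^3\le(k-1)T$. By~\eqref{eq:one},
\[
K:=\sum_{f\in E^+}w_f\one_f\one_f^{\top}=I+P .
\]
The matrix $K$ is positive semidefinite, and its range contains $\one_f$ for every $f\in E^+$. Its pseudoinverse $K^\dagger$ is positive semidefinite and commutes with $P$, and $KK^\dagger$ is the orthogonal projection onto the range of $K$. Define the symmetric function
\[
g(e,f)=\one_f^\top K^\dagger P\one_e .
\]

The vector $P\one_e=K\one_e-\one_e$ lies in the range of $K$. Thus
\[
\sum_fw_f\big(g(e,f)-|e\cap f|\big)\one_f=KK^\dagger P\one_e-K\one_e=-\one_e ,
\]
which together with~\eqref{eq:one} proves (a).

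Put $Q=PK^\dagger P$, a positive semidefinite matrix. Then $\rho_e=\one_e^\top PK^\dagger KK^\dagger P\one_e=\one_e^\top Q\one_e$. So
\[
\sum_ew_e\rho_e=\tr(QK)=\tr(P^2KK^\dagger)\le T,
\]
which is (b). Note that no lower bound on the eigenvalues of $K$ was needed.

Finally, $I=K-P$ gives $K^\dagger P=KK^\dagger P-Q$. Hence $g(e,f)=\one_f^\top P\one_e-\one_f^\top Q\one_e$, and
\[
|g(e,f)|\le\one_f^\top P\one_e+\tfrac12(\rho_e+\rho_f).
\]
Multiply by $w_ew_f|e\cap f|=w_ew_f\one_e^\top\one_f$ and sum over $e$ and $f$. The first term contributes $\tr(KPK)=\tr P+2\tr P^2+\tr P^3\le(k+1)T$. By~\eqref{eq:one} and (b), the second contributes $\sum_ew_e\rho_e|e|\le kT$. This proves (c).
\end{proof}

\section{Proof of Lemma~\ref{lem:abs}}\label{sec:abs}

Put $m=tk$. A \emph{block} is a sequence of $m$ edges of $G$. It \emph{absorbs} a $k$-set $S$ if its edges are disjoint from one another and from $S$, and their union together with $S$ has a perfect matching in $G$. We choose blocks uniformly at random, so that their removal preserves near regularity. The last step of the proof, which trades edges to remove negative coefficients, follows~\cite{HanNear,CGHW}.

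\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Take $\gamma$ with $\zeta\ll\gamma\ll\mu$, and call a $k$-set \emph{robust} if its index vector is $\mu$-robust. As $G$ has an edge, it has at least $\mu n^k$ edges, so $D\ge k\mu n^{k-1}$.

Let $S=\{u_1,\dots,u_k\}$ be robust. There are at least $\mu n^k/2$ edges $\{v_1,\dots,v_k\}$ that avoid $S$ and have $u_i$ and $v_i$ in the same part for all $i$. For each of them there are at least $(\beta n^{m-1}/2)^k$ ways to choose witnesses $Y_i$ of size $m-1$ for the pairs $u_i,v_i$, disjoint from one another and from these $2k$ vertices. The set $Y=\bigcup_i(Y_i\cup\{v_i\})$ has $km$ vertices, and both $Y$ and $Y\cup S$ have perfect matchings. Each $Y$ arises in at most $(km)!$ ways, and there are at most $n^{km}$ blocks. So a uniformly random block absorbs $S$ with probability at least $\mu^2$.

Choose $\lceil\gamma n\rceil$ blocks uniformly and independently, and let $A$ be the union of all their edges. Put $\kappa=\exp(-k(k-1)m\gamma)\ge1/2$. We claim that the following hold together with positive probability.
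\begin{enumerate}[\rm(1)]
\item Every robust $k$-set is absorbed by at least $\gamma\mu^2n/2$ chosen blocks. For every $\mu$-robust vector $\bfv$, at least $\gamma\mu^2n/2$ chosen blocks begin with an edge of index vector $\bfv$.
\item At most $4k^2m^2\gamma^2n$ pairs of chosen edges intersect.
\item The link of every vertex has $(1\pm3\zeta)\kappa D$ members that avoid $A$.
\end{enumerate}
By Chernoff's bound and a union bound, (1) holds with probability $1-o(1)$. Two independent random edges meet with probability at most $kD/|E(G)|\le2k^2/n$. So (2) holds with probability at least $1/2$, by Markov's inequality.

For (3), a random edge meets a given $(k-1)$-set with probability $(1\pm2\zeta)k(k-1)/n$. Hence this set avoids $A$ with probability $(1\pm\zeta)\kappa$. Changing one of the $O(n)$ chosen edges alters the count in (3) by at most $kn^{k-2}$. The bounded differences inequality and a union bound now give (3) with probability $1-o(1)$.

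Fix a choice satisfying (1)--(3). Discard every block that contains an edge from an intersecting pair. At most $8k^2m^2\gamma^2n$ blocks are lost, and the edges of the others form a matching $M_0$. By (3) and Corollary~\ref{cor:reg}, the $k$-graph $G-A$ has a matching $M_1$ that misses at most $6\zeta n+O(\log n)\le7\zeta n$ of its vertices. The set $Z=V(G)\setminus V(M_0\cup M_1)$ satisfies
\[
|Z|\le7\zeta n+8k^3m^3\gamma^2n\le\gamma^{3/2}n .
\]
All edges of $G$ are robust and $\bfi_\cP(V(G))\in L^\mu_\cP(G)$. Therefore $\bfi_\cP(Z)\in L^\mu_\cP(G)$.

For given $k$ and $r$, there are finitely many possible sets of robust vectors. For each of them, fix a basis of the lattice it generates, and express the basis vectors as integer combinations of the generators. Coordinates in a fixed basis are linear functions of the vector. So for some $C=C(k,r)$ we can write
\[
\bfi_\cP(Z)=\sum_{\bfv\ \mu\text{-robust}}z_\bfv\bfv,\qquad z_\bfv\in\mathbb Z,\qquad\sum_\bfv|z_\bfv|\le C|Z|\le C\gamma^{3/2}n .
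\]
For each $\bfv$ with $z_\bfv<0$, use (1) to remove $|z_\bfv|$ edges of index vector $\bfv$ from $M_0$, and add their vertices to $Z$. The enlarged set has index vector $\sum_{z_\bfv>0}z_\bfv\bfv$. It can thus be partitioned into at most $C\gamma^{3/2}n$ robust $k$-sets. Each of these is absorbed by at least
\[
\gamma\mu^2n/2-8k^2m^2\gamma^2n-C\gamma^{3/2}n>C\gamma^{3/2}n
\]
blocks whose edges all remain in $M_0$. Assign distinct such blocks to the $k$-sets greedily, and absorb each $k$-set into its block. The result is a perfect matching of $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} N. Alon, J.-H. Kim, and J. Spencer, Nearly perfect matchings in regular simple hypergraphs, \emph{Israel J. Math.} 100 (1997).

\bibitem{BF} J. Beck and T. Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981).

\bibitem{CGHW} Y. Chang, H. Ge, J. Han, and G. Wang, Matching of given sizes in hypergraphs, arXiv preprint, June 2021.

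\bibitem{FR} P. Frankl and V. R\"odl, Near perfect coverings in graphs and hypergraphs, \emph{European J. Combin.} 6 (1985).

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo, and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023).

\bibitem{GK} S. Gould and T. Kelly, Advancing the R\"odl Nibble: New bounds on matchings and the list chromatic index of hypergraphs, arXiv:2511.11375.

\bibitem{HanNear} J. Han, Near perfect matchings in $k$-uniform hypergraphs II, \emph{SIAM J. Discrete Math.} 30 (2016).

\bibitem{Han} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{HT} J. Han and A. Treglown, The complexity of perfect matchings and packings in dense hypergraphs, \emph{J. Combin. Theory Ser. B} 141 (2020).

\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996).

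\bibitem{KKMO} D. Y. Kang, D. K\"uhn, A. Methuku, and D. Osthus, New bounds on the size of nearly perfect matchings in almost regular hypergraphs, \emph{J. London Math. Soc.} 108 (2023).

\bibitem{KM} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015).

\bibitem{KR} A. Kostochka and V. R\"odl, Partial Steiner systems and matchings in hypergraphs, \emph{Random Structures Algorithms} 13 (1998).

\bibitem{KO} D. K\"uhn and D. Osthus, Packings in dense regular graphs, \emph{Combin. Probab. Comput.} 14 (2005).

\bibitem{KSW} M. Kwan, R. Safavi, and Y. Wang, Counting perfect matchings in Dirac hypergraphs, arXiv preprint, 2024.

\bibitem{LMS} S. Letzter, A. Methuku, and B. Sudakov, Packing subgraphs in regular graphs, arXiv preprint, 2025.

\bibitem{Mont} R. Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, arXiv:2310.19779.

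\bibitem{PS} N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, \emph{J. Combin. Theory Ser. A} 51 (1989).

\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009).

\bibitem{Vu} V. H. Vu, New bounds on nearly perfect matchings in hypergraphs: higher codegrees do help, \emph{Random Structures Algorithms} 17 (2000).

\end{thebibliography}

\end{document}
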